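\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[portrait,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\pr}{\mathbb{P}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}

\begin{document}
\title[Variance of the vacant set]{A short proof of the variance asymptotics for the vacant set of random walks on the discrete torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

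\begin{abstract}
Dey and Kim determined the asymptotic variance of the number of sites that finitely many independent random walks leave unvisited on the discrete torus of dimension $d\ge3$, at times proportional to the volume. We give a short proof of their results. The tail of a stationary hitting time is a mixture of geometric tails. We expand this mixture by Taylor's formula and bound the remainder by the Poincar\'e inequality. This leads to one formula for the variance, valid in all dimensions $d\ge 3$, and requires neither generating functions nor pointwise decay of the Green's function.
\end{abstract}

\maketitle

\section{Introduction}
Fix integers $d\ge3$ and $\ell\ge1$, and run $\ell$ independent $\frac12$--lazy simple random walks on the torus $\dZ_n^d=(\dZ/n\dZ)^d$, each with a uniformly distributed starting point. Write $N:=n^d$. Let $V_n^{(\ell)}(t)$ be the number of sites that none of the walks visits at the times $0,1,\ldots,t$, and put
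\[
 \sigma_{n,\ell}^2(t):=\var\bigl(V_n^{(\ell)}(t)\bigr).
\]
Let $G(\xi)$ be the expected number of visits to $\xi$ by the $\frac12$--lazy walk on $\dZ^d$ started at the origin, and set $h_3(n):=n$, $h_4(n):=\log n$ and $h_d(n):=1$ for $d\ge5$. The purpose of this note is to give a simpler proof of the following two theorems of Dey and Kim~\cite[Theorems~1.2 and~1.3]{DK}.

\begin{thm}\label{thm:high}
If $d\ge5$ and $t/n^d\to u\in(0,\infty)$, then
\begin{equation}\label{eq:limit}
 \lim_{n\to\infty}\frac{\sigma_{n,\ell}^2(t)}{n^dh_d(n)}=\nu_d(2\ell u/G(0)),
\end{equation}
where $\nu_d:(0,\infty)\to(0,\infty)$ is the function
\begin{equation}\label{eq:nu}
 \nu_d(z)=e^{-z}\sum_{\xi\in\dZ^d}\left(e^{\frac{zG(\xi)}{G(0)+G(\xi)}}-1-\frac{zG(\xi)}{G(0)+G(\xi)}
 +\frac{zG(\xi)^2(G(\xi)-\ind_{\{\xi=0\}})}{G(0)^2(G(0)+G(\xi))}\right).
\end{equation}
\end{thm}

\begin{thm}\label{thm:low}
If $d\in\{3,4\}$ and $t/n^d\to u\in(0,\infty)$, then \eqref{eq:limit} holds with $\nu_d(z)=\frac12\alpha_dz^2e^{-z}$, where
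\[
 \alpha_3=\frac{9}{\pi^4G(0)^2}\sum_{v\in\dZ^3\setminus\{0\}}\norm{v}^{-4},\qquad
 \alpha_4=\frac{16}{\pi^4G(0)^2}\lim_{n\to\infty}\frac1{\log n}\sum_{0<\norm{v}\le n}\norm{v}^{-4}=\frac{32}{\pi^2G(0)^2}.
\]
\end{thm}

The covariance theorem~\cite[Theorem~1.6]{DK} follows from these two, and we include it for completeness. For $I\subseteq\{1,\ldots,\ell\}$, let $R^I_{n,\ell}(t)$ count the sites for which $I$ is exactly the set of walks that have visited the site by time $t$.

\begin{thm}\label{thm:cov}
Given $I,J\subseteq\{1,\ldots,\ell\}$, define polynomials $\theta_j$ by
\begin{equation}\label{eq:theta}
 (1-2a+b)^{|I\cap J|}(a-b)^{|I\triangle J|}\,b^{\ell-|I\cup J|}=\sum_{j=0}^{\ell}\theta_j(a)b^j .
\end{equation}
If $d\ge3$ and $t/n^d\to u\in(0,\infty)$, then
\[
 \lim_{n\to\infty}\frac{\cov(R^I_{n,\ell}(t),R^J_{n,\ell}(t))}{n^dh_d(n)}
 =\sum_{j=1}^{\ell}\theta_j(e^{-u/G(0)})\,\nu_d(2ju/G(0)).
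\]
\end{thm}

We obtain Theorems~\ref{thm:high} and~\ref{thm:low} from a single estimate at finite $n$. Let $g_n$ be the Green's function of the torus, defined in~\eqref{eq:g} below, and let
\[
 W_n:=\sum_{\xi\in\dZ_n^d}g_n(\xi)^2,\qquad r_n(\xi):=\frac{g_n(\xi)}{g_n(0)},\qquad
 \Psi_z(r):=e^{zr/(1+r)}-1-zr+zr^2 .
\]
We will see that $W_n$ has order $h_d(n)$.

\begin{prop}\label{prop:var}
Let $d\ge3$ and $z:=2\ell t/(Ng_n(0))$. Uniformly for $t/N$ in compact subsets of $(0,\infty)$,
\[
 \frac{\sigma_{n,\ell}^2(t)}{N}=e^{-z}\Biggl(\sum_{\xi\in\dZ_n^d}\Psi_z(r_n(\xi))-\frac{z}{2g_n(0)}\Biggr)+O(W_n/n).
\]
\end{prop}

As in~\cite{DK}, the starting point is the second moment identity
\begin{equation}\label{eq:var}
 \frac{\sigma_{n,\ell}^2(t)}{N}=\sum_{\xi\in\dZ_n^d}\bigl(q_\xi(t)^\ell-q_0(t)^{2\ell}\bigr),
\end{equation}
where $q_\xi(t)$ is the probability that one walk avoids $\{0,\xi\}$ up to time $t$. It holds by independence and translation invariance. There are $N$ terms, so we need each of them up to an error $o(W_n/N)$. The next lemma, a version of~\cite[Lemma~1.8]{DK}, provides this. Define
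\begin{equation}\label{eq:fw}
 f_n(\xi):=\frac{g_n(0)+g_n(\xi)}2,\qquad
 w_n(\xi):=\sum_{x\in\dZ_n^d}\Bigl(\frac{g_n(x)+g_n(x-\xi)}2\Bigr)^2 .
\end{equation}

\begin{lem}\label{lem:tail}
Let $d\ge3$ and $s:=t/N$, and fix an integer $k\ge1$. Uniformly in $\xi\in\dZ_n^d$ and for $s$ in compact subsets of $(0,\infty)$,
\[
 q_\xi(t)^k=e^{-ks/f_n(\xi)}\Bigl(1+\frac kN\,\beta\bigl(f_n(\xi),w_n(\xi)\bigr)\Bigr)+O\Bigl(\frac{n^2W_n}{N^2}\Bigr),
\]
where
\[
 \beta(f,w):=\frac{w}{f^2}\Bigl(\frac sf-1\Bigr)-\frac{s}{2f^2}.
\]
\end{lem}

\begin{rem}
The two parameters have a direct meaning. The expected hitting time of $\{0,\xi\}$, as a function of a uniformly chosen starting point, has mean $Nf_n(\xi)$ and variance $Nw_n(\xi)$. Lemma~\ref{lem:taylor} shows that this mean and variance determine the tail to second order, for any set in any lazy reversible chain whose relaxation time is small compared with the time scale of hitting.
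\end{rem}

\subsection{Related Literature}
On $\dZ^d$ with $d\ge3$, the variance of the range was found by Jain and Orey~\cite{JO} and by Jain and Pruitt~\cite{JP}. On the torus, the orders $n^dh_d(n)$ appear in Miller's work~\cite{Miller} on competing random walks.

The closest work is that of Dey and Kim~\cite{DK}. They start from the generating function of $q_\xi(t)$, which goes back to Brummelhuis and Hilhorst~\cite{BH}. They locate its poles, decompose it into partial fractions, and expand the leading pole and its residue. For the sum over $\xi$ they prove pointwise decay of $g_n$, and of a time-weighted analogue, by means of mixing estimates and the local limit theorem. They then sum separately for $d\ge5$ and for $d\le4$. We keep their identity~\eqref{eq:var}, their use of the cancellation $\sum_\xi g_n(\xi)=0$, and their derivation of the covariances from the variances. The analysis of the generating function is replaced by Lemma~\ref{lem:taylor}, and the decay estimates by the Cauchy--Schwarz and Hausdorff--Young inequalities. We use no lemma from~\cite{DK}.

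It is classical that stationary hitting times of reversible chains are mixtures of exponential or geometric variables; see Keilson~\cite{Keilson} and Aldous and Fill~\cite{AF}. The idea of comparing such a mixture with a single exponential through its moments appears in Keilson and Steutel~\cite{KS} and Brown~\cite{Brown}. Aldous and Brown~\cite{AB} bounded the error by means of the spectral gap, and Berestycki, Hermon and Teyssier~\cite{BHT} sharpened their bound. For sets of bounded size in the torus, the error term in~\cite{BHT} has order $h_d(n)/N$. In~\eqref{eq:var}, terms of exactly this order contribute to the limit, so their coefficient has to be computed. Lemma~\ref{lem:taylor} does so by carrying the moment comparison one order further.

\subsection{Roadmap}
Section~\ref{sec:pre} fixes the notation and lists the facts we need about the Green's function. Section~\ref{sec:taylor} proves the expansion for a general reversible chain. The two lemmas specific to the torus are proved in Section~\ref{sec:aux}, and Proposition~\ref{prop:var} and the theorems in Section~\ref{sec:main}. Section~\ref{sec:discuss} mentions two further questions.

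\section{Preliminaries}\label{sec:pre}

\subsection{Notations and Conventions}
We identify $\dZ_n^d$ with the box $B_n:=\dZ^d\cap(-n/2,n/2]^d$ and put $B_n^*:=B_n\setminus\{0\}$. The Euclidean norm is $\norm{\cdot}$. For a Markov chain $(X_t)$, we write $\tau(A):=\min\{t\ge0:X_t\in A\}$. Estimates on the torus are meant for large $n$. The constants implicit in $O(\cdot)$ and $\lesssim$ may depend on $d$, $\ell$, $k$ and on a compact subset of $(0,\infty)$ containing $t/N$, but not on $n$ or $\xi$.

\subsection{Green's Function}
Let $P$ be the transition matrix of the lazy walk on $\dZ_n^d$, and let
\[
 \lambda(y):=\frac1d\sum_{j=1}^d\sin^2(\pi y_j),\qquad y\in[-\tfrac12,\tfrac12]^d .
\]
The characters $x\mapsto e^{2\pi i v\cdot x/n}$, $v\in B_n$, diagonalize $I-P$, with eigenvalues $\lambda(v/n)$. Since
\begin{equation}\label{eq:lambda}
 \frac4d\norm{y}^2\le\lambda(y)\le1,
\end{equation}
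the spectral gap is at least $4/(dn^2)$. The Green's function of the torus is
\begin{equation}\label{eq:g}
 g_n(\xi):=\frac1N\sum_{v\in B_n^*}\frac{\cos(2\pi v\cdot\xi/n)}{\lambda(v/n)} .
\end{equation}
It is even, and Fourier inversion and Parseval's identity give
\begin{equation}\label{eq:gfacts}
 (I-P)g_n=\ind_{\{0\}}-\frac1N,\qquad \sum_\xi g_n(\xi)=0,\qquad W_n=\frac1N\sum_{v\in B_n^*}\lambda(v/n)^{-2}.
\end{equation}
Using $\lambda\le1$ and the orthogonality of characters, we also get
\begin{equation}\label{eq:flb}
 g_n(0)\ge f_n(\xi)\ge\frac1N\sum_{v\in B_n^*}\frac{1+\cos(2\pi v\cdot\xi/n)}2\ge\frac12-\frac1N\ge\frac13 .
\end{equation}
Expanding the square in~\eqref{eq:fw} gives $w_n(\xi)=\frac12W_n+\frac12\sum_xg_n(x)g_n(x-\xi)$. Hence
\begin{equation}\label{eq:w}
 0\le w_n(\xi)\le w_n(0)=W_n,\qquad \frac1N\sum_\xi w_n(\xi)=\frac{W_n}2 .
\end{equation}
The remaining facts are asymptotic. They are proved in Section~\ref{sec:aux}.

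\begin{lem}\label{lem:green}
Let $d\ge3$ and $n\to\infty$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each $\xi\in\dZ^d$ we have $g_n(\xi)\to G(\xi)$.
\item If $d\ge5$, then $W_n\to\sum_{\xi\in\dZ^d}G(\xi)^2<\infty$.
\item If $d\in\{3,4\}$, then $W_n/h_d(n)\to\alpha_dG(0)^2$ and $\sum_\xi|g_n(\xi)|^3=o(h_d(n))$.
\end{enumerate}
In particular, $g_n(0)\lesssim1$ and $1\lesssim W_n\lesssim n$.
\end{lem}

\section{Taylor expansion}\label{sec:taylor}
In this section only, $P$ is any irreducible transition matrix on a finite set, reversible with respect to a probability measure $\pi$, with $P(x,x)\ge\frac12$ for all $x$. Let $\la\cdot,\cdot\ra$ be the inner product of $L^2(\pi)$ and let $\gamma$ be the smallest nonzero eigenvalue of $I-P$. The Poincar\'e inequality states that $\la U,(I-P)U\ra\ge\gamma\var_\pi(U)$ for every real function $U$.

\begin{lem}\label{lem:taylor}
Let $A$ be a nonempty set of states, and let $m$ and $\kappa$ be the mean and the variance of $H(x):=\E_x\tau(A)$ under $\pi$. If $m>1$, then for every integer $t\ge4$,
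\[
 \left|\pr_\pi(\tau(A)>t)-\Bigl(1-\frac1m\Bigr)^t\left(1+\frac{\kappa}{m^2}\Bigl(\frac t{m-1}-1\Bigr)\right)\right|
 \le\frac{C\kappa}{\gamma t^3},
\]
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
Let $Q$ be the restriction of $P$ to $A^c\times A^c$. It is self-adjoint, and by laziness and irreducibility its eigenvalues lie in $[0,1)$. Write them as $1-1/x_j$ with $x_j\ge1$, and let $\phi_j$ be corresponding real orthonormal eigenfunctions, extended by zero to $A$. Put
\[
 p_j:=x_j\la1,\phi_j\ra^2\ge0,\qquad \psi(x):=\frac1x\Bigl(1-\frac1x\Bigr)^t .
\]
For $x\notin A$ we have $\pr_x(\tau(A)>t)=Q^t1(x)$. Therefore
\begin{equation}\label{eq:mix}
 \pr_\pi(\tau(A)>t)=\sum_jp_j\psi(x_j),\qquad H=\sum_jx_j\la1,\phi_j\ra\phi_j ,
\end{equation}
where the second identity comes from summing $Q^t1$ over $t\ge0$.

We need three moments of the weights $p_j$ about the point $m$. The centered function $F:=H-m$ satisfies $\la F,\phi_j\ra=(x_j-m)\la1,\phi_j\ra$. Setting $U:=\sum_jx_j\la F,\phi_j\ra\phi_j$, we obtain
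\[
 \sum_jp_j=\la H,1\ra=m,\qquad \sum_jp_j(x_j-m)=\la H,F\ra=\kappa,\qquad \sum_jp_j(x_j-m)^2=\la U,F\ra .
\]
Now $U=0$ on $A$ and $(I-P)U=F$ on $A^c$, so $\la U,F\ra=\la U,(I-P)U\ra$. Since $F$ has mean zero, the Cauchy--Schwarz and Poincar\'e inequalities give
\[
 \la U,F\ra^2\le\kappa\var_\pi(U)\le\frac\kappa\gamma\la U,F\ra,
 \qquad\text{and so}\qquad \la U,F\ra\le\frac\kappa\gamma .
\]
Inserting the first order Taylor expansion of $\psi$ at $m$ into~\eqref{eq:mix}, we conclude that
\[
 \bigl|\pr_\pi(\tau(A)>t)-m\psi(m)-\kappa\psi'(m)\bigr|\le\frac{\kappa}{2\gamma}\,\sup_{x\ge1}|\psi''(x)| .
\]
The quantity $m\psi(m)+\kappa\psi'(m)$ is the main term in the statement. Finally, with $b=1-1/x$ and $y=t/x$, we have $b^{t-2}\le e^{-y/2}$ for $t\ge4$, and thus
\[
 |\psi''(x)|=\left|\frac{2b^t}{x^3}-\frac{4tb^{t-1}}{x^4}+\frac{t(t-1)b^{t-2}}{x^5}\right|
 \le\frac{(2y^3+4y^4+y^5)e^{-y/2}}{t^3}\le\frac{C}{t^3}.\qedhere
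\]
\end{proof}

\section{Proofs of Auxiliary Results}\label{sec:aux}

\subsection{Proof of Lemma~\ref{lem:green}}
Let $T:=[-\frac12,\frac12]^d$. One step of the lazy walk on $\dZ^d$ has characteristic function $1-\lambda\in[0,1]$, and $1/\lambda$ is integrable by~\eqref{eq:lambda}. Summing a geometric series gives
\[
 G(\xi)=\int_T\frac{\cos(2\pi y\cdot\xi)}{\lambda(y)}\,dy .
\]
For $d\ge5$, Parseval's identity gives $\sum_\xi G(\xi)^2=\int_T\lambda^{-2}<\infty$. By~\eqref{eq:g} and~\eqref{eq:gfacts}, $g_n(\xi)$ and $W_n$ are Riemann sums for these two integrals. The integrands are continuous away from the origin. For $p\in\{1,2\}$ with $2p<d$, the contribution from near the origin is uniformly small, because
\[
 \frac1N\sum_{v\in B_n^*,\ \norm{v}\le\eps n}\lambda(v/n)^{-p}\lesssim n^{2p-d}\sum_{0<\norm{v}\le\eps n}\norm{v}^{-2p}\lesssim\eps^{d-2p}.
\]
This proves (a) and (b).

Let $d\in\{3,4\}$. From $\lambda(y)=\pi^2\norm{y}^2/d+O(\norm{y}^4)$ and~\eqref{eq:lambda} we get $\lambda(y)^{-2}=d^2\pi^{-4}\norm{y}^{-4}+O(\norm{y}^{-2})$. Since $\sum_{v\in B_n^*}\norm{v}^{-2}\lesssim n^{d-2}$, it follows that
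\[
 W_n=\frac{d^2}{\pi^4}\,n^{4-d}\sum_{v\in B_n^*}\norm{v}^{-4}+O(1).
\]
For $d=3$ the sum converges. For $d=4$, comparison with an integral shows that both this sum and the sum over $0<\norm{v}\le n$ equal $2\pi^2\log n+O(1)$. This gives the first claim in (c).

For the second we use the Hausdorff--Young inequality on $\dZ_n^d$ (see~\cite{Folland}). It states that the function $F(\xi)=N^{-1}\sum_vc_ve^{2\pi iv\cdot\xi/n}$ satisfies $\sum_\xi|F(\xi)|^3\le(N^{-1}\sum_v|c_v|^{3/2})^2$. Hence
\[
 \sum_\xi|g_n(\xi)|^3\lesssim\Bigl(n^{3-d}\sum_{v\in B_n^*}\norm{v}^{-3}\Bigr)^2 ,
\]
which is $O(\log^2n)$ for $d=3$ and $O(1)$ for $d=4$.\qed

\subsection{Proof of Lemma~\ref{lem:tail}}
Write $f=f_n(\xi)$, $w=w_n(\xi)$ and $A=\{0,\xi\}$, where $\xi=0$ is allowed. By~\eqref{eq:gfacts} and the evenness of $g_n$, the function
\[
 H(x):=N\Bigl(f-\frac{g_n(x)+g_n(x-\xi)}2\Bigr)
\]
vanishes on $A$ and satisfies $(I-P)H=1$ on $A^c$. These equations have the unique solution $\E_x\tau(A)$. As $g_n$ sums to zero, Lemma~\ref{lem:taylor} applies with $m=Nf$ and $\kappa=Nw$. Since $f\ge\frac13$, $w\le W_n$ and $t=sN$, the three quantities in that lemma are
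\begin{gather*}
 \Bigl(1-\frac1m\Bigr)^t=e^{-s/f}\Bigl(1-\frac{s}{2Nf^2}+O(N^{-2})\Bigr),\\
 \frac{\kappa}{m^2}\Bigl(\frac t{m-1}-1\Bigr)=\frac{w}{Nf^2}\Bigl(\frac sf-1\Bigr)+O\Bigl(\frac{W_n}{N^2}\Bigr),
 \qquad \frac{\kappa}{\gamma t^3}=O\Bigl(\frac{n^2W_n}{N^2}\Bigr).
\end{gather*}
Combining them proves the case $k=1$. The general case follows by taking the $k$-th power, because $|\beta(f,w)|\lesssim W_n$ and $W_n^2\lesssim n^2W_n$.\qed

\section{Proofs of Main Results}\label{sec:main}

\subsection{Proof of Proposition~\ref{prop:var}}
We drop the subscript $n$ and put $g_0:=g(0)$, so that $z=2\ell s/g_0$. Apply Lemma~\ref{lem:tail} to both terms in~\eqref{eq:var}. Since $f(0)=g_0$, $w(0)=W$ and $n^2/N\le1/n$, we get
\begin{equation}\label{eq:split}
\begin{split}
 \frac{\sigma_{n,\ell}^2(t)}N&=\sum_\xi\bigl(e^{-\ell s/f(\xi)}-e^{-z}\bigr)\\
 &\quad+\frac\ell N\sum_\xi e^{-\ell s/f(\xi)}\beta(f(\xi),w(\xi))-2\ell e^{-z}\beta(g_0,W)+O(W/n).
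\end{split}
\end{equation}
We have $\ell s/f(\xi)=z/(1+r(\xi))$ and $\sum_\xi r(\xi)=0$. Hence the first sum equals
\[
 e^{-z}\sum_\xi\bigl(e^{zr(\xi)/(1+r(\xi))}-1-zr(\xi)\bigr).
\]

In the second sum we replace $f(\xi)$ by its average $g_0/2$, from which it differs by $g(\xi)/2$. For $0\le w\le W$, the map $f\mapsto e^{-\ell s/f}\beta(f,w)$ has Lipschitz constant $O(W)$ on $[\frac13,g_0]$. By the Cauchy--Schwarz inequality, the replacement therefore costs at most a constant times
\[
 \frac WN\sum_\xi|g(\xi)|\le W\sqrt{W/N}\lesssim W/n .
\]
Since $\beta$ is affine in $w$, we may then replace $w(\xi)$ by its average $W/2$ at no cost. Up to $O(W/n)$, the second line of~\eqref{eq:split} is thus
\[
 \ell e^{-z}\Bigl(\beta\bigl(\tfrac{g_0}2,\tfrac W2\bigr)-2\beta(g_0,W)\Bigr)
 =\ell e^{-z}\Bigl(\frac{2sW}{g_0^3}-\frac{s}{g_0^2}\Bigr)
 =e^{-z}\Bigl(z\sum_\xi r(\xi)^2-\frac z{2g_0}\Bigr).
\]
Adding the two contributions proves the proposition.\qed

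\subsection{Proof of Theorems~\ref{thm:high} and~\ref{thm:low}}
By Lemma~\ref{lem:green}, the parameter $z_n:=2\ell t/(Ng_n(0))$ converges to $z:=2\ell u/G(0)$, and the error in Proposition~\ref{prop:var} is $o(h_d(n))$. By~\eqref{eq:flb}, the numbers $1+r_n(\xi)=2f_n(\xi)/g_n(0)$ lie in a fixed interval $[c,2]$ with $c>0$. On this range, Taylor's formula gives
\begin{equation}\label{eq:Psi}
 \Psi_{z_n}(r)=\tfrac12z_n^2r^2+O(|r|^3).
\end{equation}

If $d\in\{3,4\}$, then Proposition~\ref{prop:var}, \eqref{eq:Psi} and Lemma~\ref{lem:green}(c) yield
\[
 \frac{\sigma_{n,\ell}^2(t)}{Nh_d(n)}=\frac{z_n^2e^{-z_n}}2\cdot\frac{W_n}{g_n(0)^2h_d(n)}+o(1)\longrightarrow\frac12\alpha_dz^2e^{-z}.
\]
This is Theorem~\ref{thm:low}.

If $d\ge5$, extend $r_n$ by zero from $B_n$ to $\dZ^d$ and put $r:=G/G(0)$. By Lemma~\ref{lem:green}, $r_n\to r$ pointwise and $\sum_\xi r_n(\xi)^2\to\sum_\xi r(\xi)^2<\infty$. By~\eqref{eq:Psi}, $|\Psi_{z_n}(r_n)|\le Cr_n^2$ for some constant $C$. Fatou's lemma, applied to $Cr_n^2\pm\Psi_{z_n}(r_n)$, allows us to pass to the limit under the sum:
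\[
 \lim_{n\to\infty}\frac{\sigma_{n,\ell}^2(t)}N=e^{-z}\Biggl(\sum_{\xi\in\dZ^d}\Psi_z(r(\xi))-\frac z{2G(0)}\Biggr).
\]
The right side is~\eqref{eq:nu}, because $-r+r^2=(-r+r^3)/(1+r)$ and the indicator in~\eqref{eq:nu} contributes $-z/(2G(0))$ to the sum. It is finite by the domination just used. It is positive because $G\ge\ind_{\{0\}}$ and $e^x>1+x$ for $x>0$. This is Theorem~\ref{thm:high}.\qed

\subsection{Proof of Theorem~\ref{thm:cov}}
Let $a=q_0(t)$ and $b=q_\xi(t)$. By time $t$, one walk visits both of the sites $0,\xi$ with probability $1-2a+b$, a specified one but not the other with probability $a-b$, and neither with probability $b$. So~\eqref{eq:theta} is the probability that $0$ is counted by $R^I_{n,\ell}(t)$ and $\xi$ by $R^J_{n,\ell}(t)$. With $a^2$ in place of $b$, it is the product of the probabilities of these two events. Summing the difference over pairs of sites and using~\eqref{eq:var}, we obtain
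\[
 \cov(R^I_{n,\ell}(t),R^J_{n,\ell}(t))=\sum_{j=1}^\ell\theta_j(q_0(t))\,\sigma_{n,j}^2(t).
\]
Lemmas~\ref{lem:tail} and~\ref{lem:green} give $q_0(t)\to e^{-u/G(0)}$, and the claim follows from~\eqref{eq:limit}.\qed

\section{Discussion and Further Questions}\label{sec:discuss}
\begin{enumerate}
\item The torus plays no role in Lemma~\ref{lem:taylor}. The remainder there is smaller than $\kappa/m^2$ by a factor of order $1/(\gamma m)$ when $t$ is comparable to $m$. The lemma may therefore be useful on other graphs where expected hitting times of pairs can be computed, including graphs that are not vertex-transitive.

\item The simulations in~\cite{DK} point to Gaussian fluctuations for $V_n^{(\ell)}(t)$, which we do not address. The $j$-th moment involves sets of up to $j$ points and requires finer accuracy than we have used. One may ask whether a Taylor expansion of higher order in~\eqref{eq:mix} makes these moments tractable.
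\end{enumerate}

\end{document}
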